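\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\begin{document}

\title{Branching with selection and mutation of Gumbel type:\\ Sharp growth and the travelling wave conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider branching processes with selection and mutation whose mutant fitness is unbounded with a light tail. Park, Krug and M\"orters found the order of growth for two classes of tails and conjectured that the empirical fitness distribution almost surely becomes a Gaussian travelling wave. We prove one growth law, with an explicit constant, that contains both classes. For smooth tails of stretched exponential or faster decay we determine the logarithm of the population size in generation $t$ up to an error $O(\log^3t)$, and we decide the conjecture. The Gaussian wave emerges in probability, but almost sure convergence fails, because a single family takes over the wave infinitely often.
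\end{abstract}

\section{Introduction}

This paper is about the two branching processes with selection and mutation defined by Park, Krug, Touzo and M\"orters~\cite{PKTM}. Their parameters are a mutation probability $\beta\in(0,1)$ and a probability distribution $\mu$ on $(0,\infty)$ with tail function $G(x):=\mu((x,\infty))$. Generation~$0$ is a fixed, finite, nonempty set of individuals with positive fitnesses. An individual of fitness $x$ is replaced in the next generation by a Poisson number of children with mean $x$. Independently, each child keeps the fitness $x$ with probability $1-\beta$, and is otherwise a mutant with a fitness drawn from $\mu$.
\begin{itemize}
\item In the \emph{fittest mutant model (FMM)} each generation retains one mutant of maximal fitness and discards the other mutants.
\item In the \emph{multiple mutant model (MMM)} every mutant is retained.
\end{itemize}
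In both models $X(t)$ denotes the size of generation $t$.
\medskip

Bounded fitness gives at most exponential growth. For a model of this kind in continuous time, condensation is studied in~\cite{DMM} and the largest family in~\cite{MMS}. If $G$ is regularly varying with negative index, the growth is doubly exponential with a known rate~\cite{PKTM}. The range in between was treated by Park, Krug and M\"orters~\cite{PKM}, and theirs is the work closest to ours. For a class of tails they call type~I they find $\log X(t)$ to leading order. For a heavier class, type~II, they find the leading order of a second or third iterated logarithm of $X(t)$, or of a similar quantity. They conjecture that, for type~I, the rescaled empirical fitness distribution converges to a Gaussian law almost surely on survival. Their evidence consists of numerical results and the analysis of simplified models in which the mutant fitnesses are deterministic. A Gaussian wave had been found earlier by Park and Krug~\cite{PK} in Kingman's infinite population model~\cite{K}.
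\medskip

We sharpen the growth theorems of~\cite{PKM} and decide the conjecture in the original models. Two examples illustrate the results. For the standard lognormal distribution, \cite{PKM} gives $\log X(t)=t^{2+o(1)}$. Theorem~\ref{Th:growth} below gives
$$
\lim_{t\to\infty}\frac{\log X(t)}{t^2}=\frac18\qquad\text{almost surely on survival.}
$$
For $G(x)=\exp(-x^\alpha)$, \cite{PKM} gives $X(t)^{1/t}=t^{1/\alpha+o(1)}$. Theorem~\ref{Th:fine} gives
$$
\lim_{t\to\infty}\frac{X(t)^{1/t}}{t^{1/\alpha}}=\frac{1-\beta}{(e\alpha)^{1/\alpha}}\qquad\text{almost surely on survival,}
$$
and a deterministic function $b$ with $\log X(t)=b(t)+O(\log^3t)$. In this example the wave has centre
\begin{equation}\label{Eq:vex}
v(t)=\Big(\frac t\alpha\Big)^{1/\alpha}\Big(1-(1+o(1))\frac{\log\log t}{\alpha\log t}\Big)
\end{equation}
and width $v(t)/\sqrt{\alpha t}$, so the correction in~\eqref{Eq:vex} is much larger than the width. At a given large time the wave is close to Gaussian with high probability (Theorem~\ref{Th:wave}). Along random subsequences, however, it approaches every probability distribution on the line (Theorem~\ref{Th:as}).
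\medskip

Section~\ref{Sec:main} states the results, and Section~\ref{Sec:heur} explains the ideas and their origins. Section~\ref{Sec:prep} contains a construction of the process and two comparison lemmas. Theorems~\ref{Th:growth} and~\ref{Th:fine} are proved in Sections~\ref{Sec:growth} and~\ref{Sec:fine}, and Theorems~\ref{Th:wave} and~\ref{Th:as} in Section~\ref{Sec:efd}. Section~\ref{Sec:end} contains concluding remarks.

\section{Main results}\label{Sec:main}

Throughout, $\mu$ has unbounded support, and all statements apply to both models unless we say otherwise. Let $W_t$ be the largest fitness of a mutant born in generation $t$, and let $\Psi(f,t)$ be the proportion of generation $t$ with fitness at most $f$. We write $\log^{(n)}$ for the $n$-fold logarithm, $\Upsilon$ for the standard normal distribution function and $\Theta$ for the indicator function of $[0,\infty)$. Put
$$
\varrho:=1\ \text{ in the FMM},\qquad \varrho:=1-\beta\ \text{ in the MMM}.
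$$

\subsection{Tail functions}

For $s>0$ define
$$
q(s):=\inf\{x: G(x)\le e^{-s}\},\qquad \ell(s):=\log\big((1-\beta)q(s)\big).
$$
The function $\ell$ is nondecreasing and unbounded, and we call it the \emph{rate function}. Roughly, the fittest of $e^s$ mutants founds a family that grows at rate $\ell(s)$. Our most general assumption is
\begin{description}
\item[(A)] $\ell$ is regularly varying at infinity with index $\gamma\in[0,1]$, and $\ell(s)=o(s)$.
\end{description}
The second condition says that $G$ decays faster than every power.

Let $n\ge1$ be an integer and let $g$ be regularly varying with index $\alpha>0$. As in~\cite{PKM}, but without the further conditions imposed there on $g$, we say that $G$ is
\begin{align*}
&\text{of \emph{type I} if}&\log^{(n)}(1/G(x))&\sim g(x),\\
&\text{of \emph{type II} if}&\log(1/G(x))&\sim g(\log^{(n)}x)\,\log x.
\end{align*}
By the smooth variation theorem~\cite[Theorem 1.8.2]{BGT} we may and do assume that, for large $x$, the function $g$ is twice continuously differentiable with
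\begin{equation}\label{Eq:g}
\frac{xg'(x)}{g(x)}\to\alpha,\qquad \frac{x^2g''(x)}{g(x)}\to\alpha(\alpha-1).
\end{equation}
We say that $G$ is of \emph{smooth type I} if $g=\log^{(n)}(1/G)$ itself has these properties. The exponential, gamma, Weibull and half-normal distributions are examples with $n=1$, and the Gompertz distribution is one with $n=2$.

Both types satisfy {\bf (A)}, by asymptotic inversion~\cite[Theorem 1.5.12]{BGT}. For type~I we have $q(s)\sim g^{-1}(\log^{(n-1)}s)$, so $\ell(s)\sim\frac1\alpha\log^{(n)}s$ and $\gamma=0$. For type~II we have
\begin{equation}\label{Eq:II}
\ell(s)\,g\big(\log^{(n-1)}\ell(s)\big)\sim s,
\end{equation}
with $\gamma=1/(1+\alpha)$ if $n=1$ and $\gamma=1$ if $n\ge2$.

\subsection{Statement of theorems}

Fix $s_0$ with $\ell(s_0)\ge1$ and let
$$
\Phi(y):=\int_{s_0}^y\frac{ds}{\ell(s)},\qquad c_\gamma:=\gamma^{\gamma/(1-\gamma)}\ \ (0<\gamma<1),\qquad c_0:=1,\qquad c_1:=\frac1e .
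$$

\begin{theorem}\label{Th:growth}
Under {\bf (A)}, almost surely on survival,
$$
\lim_{t\to\infty}\frac{\Phi(\log X(t))}{t}=c_\gamma,\qquad \lim_{t\to\infty}\frac{\log W_t}{\ell(\log X(t))}=1.
$$
\end{theorem}

For type~I this recovers the growth rate $\log X(t)\sim\frac t\alpha\log^{(n)}t$ of \cite[Theorem~1]{PKM}. For type~II it replaces the exponents in \cite[Theorem~2]{PKM} by asymptotic equivalents.

\begin{corollary}\label{Cor:II}
Let $G$ be of type II and $C_\alpha:=\alpha(1+\alpha)^{-1-1/\alpha}$. The following holds almost surely on survival. If $n=1$, then
$$
\log W_t\sim g^{-1}(C_\alpha t),\qquad \log X(t)\sim C_\alpha t\,g^{-1}(C_\alpha t).
$$
If $n\ge2$, then $\log^{(2)}W_t\sim y_t:=\log^{(2)}X(t)$, and
$$
y_t\,g(y_t)\sim\frac{(1+\alpha)t}{e}\quad(n=2),\qquad y_t\sim\frac{t}{e\,g(\log^{(n-2)}t)}\quad(n\ge3).
$$
\end{corollary}

\begin{proof}
We use \eqref{Eq:II} and Karamata's theorem~\cite[Theorem 1.5.11]{BGT}. For $n=1$ they give $(1-\gamma)\Phi(y)\sim y/\ell(y)\sim g(\ell(y))$, and $(1-\gamma)c_\gamma=C_\alpha$. For $n\ge2$ they give $\ell(s)\sim s/g(\log^{(n-1)}s)$, so that $\Phi(e^y)\sim yg(y)/(1+\alpha)$ if $n=2$ and $\Phi(e^y)\sim yg(\log^{(n-2)}y)$ if $n\ge3$. Now apply Theorem~\ref{Th:growth}.
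\end{proof}

For smooth type~I, Lemma~\ref{Lem:phi} constructs by an explicit recursion a continuous, nondecreasing, unbounded function $\phi$ on a half-line $[a,\infty)$ such that
\begin{equation}\label{Eq:phi}
s\,\ell'(\phi(s))\,\ell(\phi(\phi(s)))=\ell(\phi(s))^2\qquad\text{for all large }s.
\end{equation}
Any sufficiently large $a$ will do. We define $b$ by
\begin{equation}\label{Eq:b}
b'(t)=\ell\big(\phi(b(t))\big),\qquad b(0)=a.
\end{equation}

\begin{theorem}\label{Th:fine}
{\rm(a)} If $G$ is of type I, then almost surely on survival
$$
X(t)^{1/t}\sim(1-\beta)\,q\Big(\frac t{e\alpha}\Big),\qquad W_t\sim q\Big(\frac t\alpha\log^{(n)}t\Big).
$$
{\rm(b)} If $G$ is of smooth type I, then almost surely on survival
$$
\log X(t)=b(t)+O(\log^3t),\qquad \log(1/G(W_t))=b(t)+O(\log^3t).
$$
\end{theorem}

The statement on $W_t$ in (a) is the one in \cite[Theorem~1]{PKM}. The error for $\log X(t)$ in that theorem is $o(t\log^{(n)}t)$, against $o(t)$ in (a) and $O(\log^3t)$ in~(b).

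\begin{remark}\label{Rem:opt}
No deterministic function $\tilde b$ achieves the error $o(\log^{(n)}t)$. Indeed, generation $1$ is a copy of generation $0$ with positive probability. This would force $\tilde b(t+1)-\tilde b(t)=o(\log^{(n)}t)$, contrary to Theorem~\ref{Th:growth}.
\end{remark}

We turn to the empirical fitness distribution for smooth type~I. Let
$$
P(t):=\prod_{j=1}^{n-1}\log^{(j)}t,\qquad v(t):=\frac{e^{b'(t)}}{1-\beta},\qquad \s(t):=\frac{v(t)}{\sqrt{\alpha tP(t)}},
$$
$$
\Psi^*_t(y):=\frac{\Psi(v(t)+y\s(t),t)-(1-\varrho)}{\varrho}.
$$
The term $1-\varrho$ removes the newborn mutants of the MMM, which stay behind the wave.

\begin{theorem}\label{Th:wave}
If $G$ is of smooth type I, then for every $y\in\R$, conditionally on survival,
$$
\lim_{t\to\infty}\Psi^*_t(y)=\Upsilon(y)\qquad\text{in probability.}
$$
\end{theorem}

\begin{theorem}\label{Th:as}
If $G$ is of smooth type I, the following holds almost surely on survival.
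\begin{itemize}
\item[\rm(a)] Along some sequence $t\to\infty$, the non-mutated descendants of a single mutant, depending on $t$, make up a proportion $\varrho+o(1)$ of generation $t$. At their fitness $\Psi(\cdot,t)$ jumps from $1-\varrho+o(1)$ to $1-o(1)$.
\item[\rm(b)] For every distribution function $F$ there is a sequence $t\to\infty$ along which $\Psi^*_t(y)\to F(y)$ at all continuity points of $F$.
\item[\rm(c)] If $|y|>1$, then $\Psi^*_t(y\sqrt{\log t})\to\Theta(y)$. If $|y|<1$, this sequence has lower limit $0$ and upper limit $1$.
\end{itemize}
\end{theorem}

The conjecture in~\cite{PKM}, stated there as Theorem~3 and extended to the MMM in the remark following it, asks for almost sure convergence to $\Upsilon$ under some centring and scaling. By (a) this fails for every smooth type~I tail, even if the centring and scaling may be random. Theorem~\ref{Th:wave} is the corrected statement, and Remark~\ref{Rem:smooth} shows that it does not extend to all tails of type~I.

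The conjecture has a second assertion, which (c) confirms for smooth tails. If $n\ge2$ or $\alpha>2$, then $\s(t)\sqrt{\log t}\to0$. Hence in the FMM $\Psi(v(t)+y,t)\to\Theta(y)$ for $y\ne0$, almost surely on survival.

\section{Heuristic guide to the theorems}\label{Sec:heur}

This section is motivation only. If generation $k$ has size about $e^{b(k)}$, the family of its fittest mutant has size about $\exp((t-k)\ell(b(k)))$ at time $t$. One therefore expects
\begin{equation}\label{Eq:max}
b(t)\approx\max_{k<t}\,(t-k)\,\ell(b(k)).
\end{equation}
For linear $\ell$ this recursion is the basis of~\cite{PKTM}. Under \eqref{Eq:max}, a single family raises $b$ from $r$ to $xr$ in time $xr/\ell(r)$. Meanwhile $\Phi(b)$ gains about $\frac r{\ell(r)}\int_1^xu^{-\gamma}du$. The best possible speed of $\Phi(b)$ is thus
\begin{equation}\label{Eq:c}
\sup_{x>1}\frac1x\int_1^xu^{-\gamma}\,du=c_\gamma .
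\end{equation}
Equation \eqref{Eq:phi} is the first order condition in \eqref{Eq:max}, with $\phi(b(t))$ the value of $b(k)$ at the optimal $k$.
\medskip

For smooth type~I, about $t^{1/2}$ generations around the optimal one matter. Expanding the exponent to second order gives a Gaussian profile of width $\s(t)$, as in the deterministic model of~\cite[Section 7]{PKM}. In the true process, however, the fittest mutant has rate about $\ell(b(k)+\Gamma_k)$ with independent Gumbel variables $\Gamma_k$. This multiplies the weight of generation $k$ by $e^{p\Gamma_k}$, where $p>1$ tends to one. The weights thus have a tail of index $1/p$, just below one. Sums of independent variables with tail index one can obey a weak law of large numbers~\cite{R}, but for infinite mean there is no strong law~\cite{CR}. This is the difference between Theorems~\ref{Th:wave} and~\ref{Th:as}.

The main obstacle is that fluctuations of the population size change the fitness of later mutants. We show that this feedback is a contraction. A deviation of the wave, measured in units of its width, is damped by a factor of order $(\log t)^{-1/2}$ when it is passed on to the wave that it seeds.

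We borrow two further ideas. Mutant families are described by a Poisson process with heavy-tailed weights in~\cite{DFLMM}, and the relevant families are confined to a moving window of birth times and fitnesses in~\cite{DMM,MMS}.

\section{Preparations}\label{Sec:prep}

Let $e^{Y_t}$ be $\beta$ times the total fitness of generation $t-1$, and let $\bar\beta:=\beta/(1-\beta)$. Given the earlier generations, the numbers of mutant and non-mutant children born in generation $t$ are independent Poisson variables with means $e^{Y_t}$ and $e^{Y_t}/\bar\beta$. Since $q$ maps the standard exponential law to $\mu$, the process can be built as follows.
\medskip

\noindent{\bf Definition (Construction of the process).}
Let $\Pi_1,\Pi_2,\ldots$ be independent Poisson processes on $\R$ with intensity $e^{-z}dz$, and let $\Gamma_k:=\max\Pi_k$. The mutants of generation $k$ are the points $z\in\Pi_k$ whose \emph{level} $s=Y_k+z$ is positive, and such a mutant has fitness $q(s)$. Given $Y_k$, the levels have intensity $e^{Y_k-s}ds$ on $(0,\infty)$. In the MMM every mutant founds a \emph{family}, and in the FMM only the one with $z=\Gamma_k$ does.

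Family $i$ has birth generation $k_i$, point $z_i$, level $s_i$ and size $N_i(t)$ at time $t\ge k_i$. It is a Galton--Watson process started from one individual, with Poisson offspring of mean $\theta_i:=e^{\ell(s_i)}$, generated from an independent random seed attached to its point. Each initial individual also founds a family, with $k_i=0$ and $\theta_i$ equal to $1-\beta$ times its fitness. Then
\begin{equation}\label{Eq:Y}
e^{Y_t}=\bar\beta\sum_{i:\,k_i<t}\theta_iN_i(t-1).
\end{equation}

Let $\cF_k$ be generated by the points and seeds of generations up to $k$. It contains the whole future of the families born by then, and $Y_{k+1}$ is $\cF_k$-measurable. Let $\cG_k$ be generated by $\cF_k$ and the points, without seeds, of all generations. Given $\cG_{k-1}$, the families born in generation $k$ are independent Galton--Watson processes with known means.
\medskip

A Galton--Watson process with $N(0)=1$ and Poisson offspring of mean $\theta$ has $\E N(j)=\theta^j$ and $\E N(j)^2=\sum_{l=j}^{2j}\theta^l$. The limit $Z:=\lim\theta^{-j}N(j)$ satisfies $\E Z\le1$, and for $\theta>1$
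\begin{equation}\label{Eq:GW}
\E\big(Z-\theta^{-j}N(j)\big)^2=\frac{\theta^{-j}}{\theta-1}.
\end{equation}
We write $Z_i$ for this limit in family $i$. Call a family \emph{robust} if $\theta>1$ and $N(j)\ge\theta^j/2$ for all $j$. By Doob's inequality and \eqref{Eq:GW}, a family with $\theta>1$ fails to be robust with probability at most $4/(\theta-1)$. If family $i$ is robust and $C_0:=|\log(\bar\beta/2)|$, then \eqref{Eq:Y} gives
\begin{equation}\label{Eq:robust}
Y_t\ge(t-k_i)\log\theta_i-C_0\qquad\text{for all }t>k_i.
\end{equation}
In particular, survival has positive probability.

\begin{lemma}\label{Lem:basic}
Almost surely on survival, $Y_t/t\to\infty$, $\varrho X(t)\sim e^{Y_t}/\bar\beta$, and $-\log t\le\Gamma_t\le2\log t$ for all large $t$.
\end{lemma}

\begin{proof}
Given the earlier generations, $X(t)>0$ has probability at most $\min\{1,e^{Y_t}/\beta\}$. By L\'evy's conditional Borel--Cantelli lemma, $\sum_t\min\{1,e^{Y_t}\}=\infty$ almost surely on survival. Fix $s$ with $e^{\ell(s)}\ge9$. Given $\cF_{t-1}$, generation $t$ produces a robust family of level above $s$ with probability at least $\frac12(1-\exp(-e^{Y_t-s}))$. On survival these probabilities have infinite sum, so such a family appears. By \eqref{Eq:robust}, $\liminf Y_t/t\ge\ell(s)$, and $s$ can be taken arbitrarily large.

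On $\{Y_t\ge t\}$, the numbers of mutant and non-mutant children have relative deviation above $1/t$ from their means with conditional probability $O(t^2e^{-t})$. Also $\P(\Gamma_t>2\log t)\le t^{-2}$ and $\P(\Gamma_t<-\log t)=e^{-t}$. All these bounds are summable.
\end{proof}

Our lower bounds are expressed through $\cT(s):=\min\{k\ge1: Y_j\ge s\text{ for all }j\ge k\}$.

\begin{lemma}[\textbf{Lower comparison}]\label{Lem:low}
Almost surely on survival, for all large $r$ and all $s\ge r$,
$$
\cT(s)\le\cT(r)+h(r)+\frac{s+C_0}{\ell(r-\log r)},
$$
where $h(r)=1+\log r$. If $\ell(s)/\log s\to\infty$, one may take $h(r)=1$.
\end{lemma}

\begin{proof}
Call generation $k$ bad if $\Gamma_k$ founds a family that has $\theta\ge1+4e^2$ and is not robust. Given $\cF_{k-1}$, this has probability at most $e^{-2}$. So all generations in $[k,k+\log k]$ are bad with probability at most $k^{-2}$. On survival $Y_k+\Gamma_k\ge k$ eventually. Hence, for all large $k$, there is $k'\in[k,k+\log k]$ such that $\Gamma_{k'}$ founds a robust family. If $\ell(s)/\log s\to\infty$, the family of $\Gamma_k$ eventually has $\theta\ge1+k^2$, and the Borel--Cantelli lemma allows $k'=k$.

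Take $k=\cT(r)$, which tends to infinity and is $o(r)$. Then $k'\le r$, so the robust family has level at least $r-\log r$. By \eqref{Eq:robust}, $Y_t\ge s$ whenever $t\ge k'+(s+C_0)/\ell(r-\log r)$.
\end{proof}

For the upper bounds let $M_j:=\int_0^\infty e^{-s+j\ell(s)}ds$. This is the $j$th moment of a positive random variable, so $M_j^{1/j}$ is nondecreasing. It is finite under {\bf (A)}. If $\ell(s)\le\sqrt s/2$ for large $s$, then splitting the integral at $J^2$ gives $M_J\le e^{J\ell(J^2)}+2$, and hence
\begin{equation}\label{Eq:M}
M_J^{1/J}\le2e^{\ell(J^2)}\qquad\text{for large }J.
\end{equation}

\begin{lemma}[\textbf{Upper comparison}]\label{Lem:up}
Let $m\ge1$ and let $B\colon[m,\infty)\to(0,\infty)$ be increasing and convex, with right derivative $B'$ and $B(t)/t\to\infty$. Put $\hat B(t):=B(t)+2\log t$. Assume that
\begin{itemize}
\item[\rm(i)] $(t-k)\ell(\hat B(k))\le B(t)-3\log B(t)$ for all large $t$ and all real $k\in[m,t]$;
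\item[\rm(ii)] there are integers $1\le J=J(t)\le t/2$ with $\delta_t:=(tM_J)^{1/J}e^{-B'(t/2)}\to0$.
\end{itemize}
Then almost surely there is $T$ such that $Y_t\le\hat B(t+T)$ for all $t\ge1$.
\end{lemma}

\begin{proof}
Let $D(k,s):=B(k)-s+(t-k)\ell(s)$, which is convex in $k$. We first show that
\begin{equation}\label{Eq:Sigma}
\sum_{m\le k<t}\int_0^{\hat B(k)}e^{D(k,s)}ds=o(e^{B(t)}).
\end{equation}
For $1\le j\le J$ we have
\begin{equation}\label{Eq:young}
\int_0^\infty e^{D(t-j,s)}ds=e^{B(t-j)}M_j\le e^{B(t)}\delta_t^{\,j}\,t^{-j/J},
\end{equation}
which deals with $k\ge t-J$. For $k<t-J$ and $s\le\hat B(k)$, let $k_s\le k$ be the least real number in $[m,\infty)$ with $\hat B(k_s)\ge s$. By convexity, $e^{D(k,s)}\le e^{D(t-J,s)}+e^{D(k_s,s)}$. By \eqref{Eq:young}, the first terms contribute at most $\delta_t^Je^{B(t)}$ in total. Either $k_s=m$ or $s\ge B(k_s)$, so (i) gives $D(k_s,s)\le B(m)+B(t)-3\log B(t)$. The second terms therefore contribute $O(t\hat B(t)B(t)^{-3}e^{B(t)})$. This proves \eqref{Eq:Sigma}.

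Fix a large integer $T$. Let $A_t$ be the event that, for every $k\le t$, no mutant of generation $k$ has level above $\hat B(k+T)$. Put $e_t:=\E[e^{Y_t};A_{t-1}]$. By \eqref{Eq:Y}, in both models,
$$
e_t\le Ce^{Ct}+\bar\beta\sum_{k=1}^{t-1}e_k\int_0^{\hat B(k+T)}e^{-s+(t-k)\ell(s)}ds,
$$
where $C$ depends only on $\beta$ and the initial population. For large $T$ the first term is at most $\frac12e^{B(t+T)}$ for all $t$. Induction and \eqref{Eq:Sigma}, applied at $t+T$, give $e_t\le e^{B(t+T)}$. Consequently each of the events $A_{t-1}\setminus A_t$ and $A_{t-1}\cap\{Y_t>\hat B(t+T)\}$ has probability at most $(t+T)^{-2}$. So the conclusion holds for this $T$ with probability at least $1-2/T$. Let $T\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{Th:growth}}\label{Sec:growth}

Assume {\bf (A)}. The function $\Phi$ is concave, unbounded, Lipschitz with constant one, and $o(y)$. The identity \eqref{Eq:c} is elementary. The supremum is attained at $x=\gamma^{-1/(1-\gamma)}$ for $0<\gamma<1$ and at $x=e$ for $\gamma=1$, and it is approached as $x\to\infty$ for $\gamma=0$.

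\begin{lemma}[\textbf{Upper bound}]
Almost surely on survival, $\limsup\Phi(Y_t)/t\le c_\gamma$.
\end{lemma}

\begin{proof}
Fix $c>c'>c_\gamma$. For all large $r$ and all $x\ge1$,
\begin{equation}\label{Eq:speed}
\frac{\ell(r)}{xr}\big(\Phi(xr)-\Phi(r)\big)=\frac1x\int_1^x\frac{\ell(r)}{\ell(ur)}\,du\le c'.
\end{equation}
For $\gamma=0$ this holds because the integrand is at most one. For $\gamma>0$ the integrand is positive and nonincreasing in $u$, so it converges to $u^{-\gamma}$ uniformly on $[1,\infty)$, and \eqref{Eq:c} applies.

Let $B(t):=\Phi^{-1}(ct)$. It is convex, with $B'\ge c\,\ell(B)$ and $B(t)/t\to\infty$. Taking $r=B(k)$ and $xr=B(t)$ in \eqref{Eq:speed} gives $(t-k)\ell(B(k))\le(c'/c)B(t)$. Since $\ell(\hat B(k))\sim\ell(B(k))$, condition (i) of Lemma~\ref{Lem:up} holds for large $m$.

If $\gamma>0$, then $B'(t/2)\ge t^{\gamma/2}$ eventually, and (ii) holds with $J=1$. If $\gamma=0$, take $J=\lceil\log t\rceil$. By \eqref{Eq:M}, $\delta_t\le2\exp(1+\ell(J^2)-c\,\ell(B(t/2)))$, which tends to zero because $c>1$. Lemma~\ref{Lem:up} now gives $\Phi(Y_t)\le ct+O(\log t)$.
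\end{proof}

\begin{lemma}[\textbf{Lower bound}]
Almost surely on survival, $\liminf\Phi(Y_t)/t\ge c_\gamma$.
\end{lemma}

\begin{proof}
Fix $x>1$ and put $c:=x^{-1}\int_1^xu^{-\gamma}du$. Use Lemma~\ref{Lem:low} with $h(r)=1+\log r$ if $\gamma=0$ and with $h=1$ if $\gamma>0$. In both cases $h(r)=o(r/\ell(r))$, so
$$
\cT(xr)-\cT(r)\le(1+o(1))\frac{xr}{\ell(r)}=\frac{1+o(1)}{c}\big(\Phi(xr)-\Phi(r)\big).
$$
Summing over $r=s/x,s/x^2,\ldots$ gives $\limsup\cT(s)/\Phi(s)\le1/c$. As $t<\cT(Y_t+1)$, we get $\liminf\Phi(Y_t)/t\ge c$. Now optimise over $x$.
\end{proof}

By Lemma~\ref{Lem:basic},
\begin{equation}\label{Eq:XW}
\log X(t)=Y_t+O(1),\qquad W_t=q(Y_t+\Gamma_t),\qquad\Gamma_t=O(\log t)=o(Y_t).
\end{equation}
Together with the two lemmas this proves Theorem~\ref{Th:growth}.

\section{Proof of Theorem~\ref{Th:fine}}\label{Sec:fine}

Until the proof of part (a) at the end of this section, $G$ is of smooth type~I. By \eqref{Eq:g}, the function $\chi(y):=\log g(e^y)$ satisfies $\chi'\to\alpha$ and $\chi''\to0$. Differentiating $\ell(s)=\log(1-\beta)+\chi^{-1}(\log^{(n)}s)$ gives
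\begin{equation}\label{Eq:ell}
\ell(s)\sim\frac{\log^{(n)}s}\alpha,\qquad\ell'(s)\sim\frac1{\alpha sP(s)},\qquad\frac{s\ell''(s)}{\ell'(s)}\to-1 .
\end{equation}
Put $R(s):=\ell(s)/(s\ell'(s))\sim P(s)\log^{(n)}s$. Then
\begin{equation}\label{Eq:R}
(1+o(1))\log s\le R(s)\le(\log s)^{1+o(1)}.
\end{equation}
Each of $\ell$, $P$ and $R$ changes by a factor $1+o(1)$ when $s$ is replaced by $s^{1+o(1)}$. Fix $a$ such that on $[a,\infty)$ the function $\ell$ is $C^2$, with $\ell\ge1$, $\ell'>0$, $R\ge10$ and $|s\ell''/\ell'+1|\le\frac1{10}$. Let $a_1:=aR(a)$.

\begin{lemma}\label{Lem:phi}
There is a continuous, nondecreasing, piecewise $C^1$ function $\phi$ on $[a,\infty)$ which equals $a$ on $[a,a_1]$, and which on $[a_1,\infty)$ is the inverse of the increasing function
$$
\psi(r):=\frac{\ell(r)^2}{\ell'(r)\,\ell(\phi(r))},\qquad r\ge a.
$$
In particular \eqref{Eq:phi} holds. Moreover $\psi(r)\ge10r$, $\psi(r)\sim rR(r)$, $\psi'(r)\sim R(r)$, $\phi(s)\sim s/R(s)$ and $\phi'(s)\sim1/R(s)$.
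\end{lemma}

\begin{proof}
Put $a_0:=a$. Suppose that $\phi$ is defined on $[a,a_{j+1}]$, with $\phi(a_{j+1})=a_j$, $\phi(r)\le r$ and $0\le r\phi'/\phi\le2$. This is the case for $j=0$. On that interval $\psi$ is then defined and continuous, $\psi(a_j)=a_{j+1}$, $\psi(r)\ge rR(r)\ge10r$, and
\begin{equation}\label{Eq:dpsi}
\frac{r\psi'(r)}{\psi(r)}=\frac2{R(r)}-\frac{r\ell''(r)}{\ell'(r)}-\frac1{R(\phi(r))}\frac{r\phi'(r)}{\phi(r)}\ge\frac7{10}.
\end{equation}
Set $a_{j+2}:=\psi(a_{j+1})$ and $\phi:=\psi^{-1}$ on $[a_{j+1},a_{j+2}]$. The hypotheses persist, and $a_j\to\infty$.

The expression in \eqref{Eq:dpsi} tends to one. Hence $\phi(r)=r^{1+o(1)}$ and $\ell(\phi(r))\sim\ell(r)$, and the asymptotic relations follow.
\end{proof}

\noindent{\bf Definition.}
The solution $b$ of \eqref{Eq:b} is the inverse of $\tau(s):=\int_a^sdr/\ell(\phi(r))$. It is convex. Let $\tau_0:=a/\ell(a)$ and
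$$
\sigma=\sigma(t):=\phi(b(t)),\qquad\kappa=\kappa(t):=\tau(\sigma),\qquad p=p(t):=\frac{\ell(\sigma)}{\ell(\phi(\sigma))}.
$$
The families that dominate at time $t$ will have level close to $\sigma$ and birth time close to $\kappa$. From Lemma~\ref{Lem:phi} and \eqref{Eq:ell} we obtain $\tau(s)\sim s/\ell(s)$ and then
\begin{equation}\label{Eq:asy}
\begin{gathered}
b(t)\sim t\ell(t),\qquad b'(t)=\ell(\sigma)\sim\ell(t),\qquad\sigma\sim\frac t{\alpha P(t)},\qquad\sigma'(t)\sim\frac\sigma t,\\
\ell'(\sigma)\sim\frac1t,\qquad b''(t)\sim\frac\sigma{t^2},\qquad\kappa\sim\frac{\sigma}{\ell(t)}\sim\frac t{R(t)},\qquad\kappa'(t)\sim\frac1{R(t)}.
\end{gathered}
\end{equation}
Also $p\to1$, while $p-1\ge(\ell(\sigma)-\ell(\sigma/10))/\ell(\sigma)\sim(\log10)/R(t)$. So
\begin{equation}\label{Eq:p}
p-1\ge(\log t)^{-3/2}\qquad\text{for large }t.
\end{equation}

\begin{lemma}\label{Lem:I}
For $b(t)\ge a_1$, $s\ge a$ and real $k$,
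\begin{equation}\label{Eq:I}
(t-k)\ell(s)=b(t)-I_t(s)+(\tau(s)-k-\tau_0)\ell(s),
\end{equation}
where
$$
I_t(s):=\ell(s)\int_\sigma^s\frac{\ell'(r)}{\ell(r)^2}\big(\psi(r)-\psi(\sigma)\big)dr\ge0.
$$
In particular $(t-k)\ell(b(k))\le b(t)$ for $k\ge0$. The function $I_t/\ell$ decreases on $[a,\sigma]$ and increases on $[\sigma,\infty)$. If $t\to\infty$ and $s/\sigma\to1$, then $I_t(s)=(1+o(1))(s-\sigma)^2/(2\sigma)$.
\end{lemma}

\begin{proof}
The two sides of
\begin{equation}\label{Eq:tau}
\tau(\psi(r))=\tau(r)+\frac{\psi(r)}{\ell(r)}-\tau_0
\end{equation}
agree at $r=a$. They have the same derivative, since $\tau'=\psi\ell'/\ell^2$ and $\tau'(\psi(r))=1/\ell(r)$. As $b(t)=\psi(\sigma)$, the function $r\mapsto\tau(r)+b(t)/\ell(r)-\tau_0-t$ therefore vanishes at $\sigma$. Its derivative is the integrand in $I_t$, which proves \eqref{Eq:I}. The integrand has the sign of $r-\sigma$, and for $r\sim\sigma$ it equals $(1+o(1))(r-\sigma)/(\sigma\ell(\sigma))$ because $\psi'\sim R$.
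\end{proof}

\begin{lemma}[\textbf{Upper bound}]\label{Lem:fineup}
Almost surely $Y_t\le b(t)+O(\log^3t)$. The same bound holds for every mutant distribution whose rate function is at most $\ell$ near infinity.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{Lem:up} to $B(t):=b(t+\log^2t)$, with $m$ large. This function is eventually convex, since $b''(t)=t^{-1+o(1)}$, whereas $b'(t)(\log^2t)''=-t^{-2+o(1)}$.

Let $d:=\log^2(t/2)+\log t$. For $m\le k\le t/2$ we have $\hat B(k)\le b(k+d)$, because $b'\ge2$ on $[m,\infty)$. By Lemma~\ref{Lem:I},
$$
(t-k)\ell(\hat B(k))\le b(t+d)\le B(t)-b'(t)(\log^2t-d).
$$
Here $\log^2t-d\sim(2\log2-1)\log t$, $b'(t)\to\infty$ and $\log B(t)\sim\log t$. For $k>t/2$ the left side is at most $\frac t2\ell(\hat B(t))\sim B(t)/2$. So (i) holds. Condition (ii) holds with $J=\lceil\log t\rceil$, by \eqref{Eq:M} and $\ell(J^2)=o(\ell(t))$. Both checks remain valid for a rate function that is eventually at most~$\ell$.
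\end{proof}

\begin{lemma}[\textbf{Lower bound}]\label{Lem:finelow}
Almost surely on survival $Y_t\ge b(t)-O(\log^3t)$. The same bound holds for every mutant distribution whose rate function is at least $\ell$ near infinity.
\end{lemma}

\begin{proof}
Let $s$ be large and $r=\phi(s)$. Since $s\ell'(r)/\ell(r)^2=\tau'(r)\le1$, we have
$$
\frac{s+C_0}{\ell(r-\log r)}=\frac s{\ell(r)}+O(\log s).
$$
Lemma~\ref{Lem:low} and \eqref{Eq:tau} give $\cT(s)-\tau(s)\le\cT(r)-\tau(r)+O(\log s)$, and a larger rate function only helps. As $r\le s/10$, iteration gives $\cT(s)\le\tau(s)+O(\log^2s)$. For a large constant $K$ and all large $t$ we thus have $\cT(b(t-K\log^2t))\le t$. Hence $Y_t\ge b(t-K\log^2t)\ge b(t)-Kb'(t)\log^2t$, and $b'(t)=O(\log t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:fine}]
Part (b) follows from the last two lemmas and \eqref{Eq:XW}.

For (a) we first note that, in the smooth case,
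\begin{equation}\label{Eq:second}
b(t)=t\,\ell\big(t/(e\alpha)\big)+o(t).
\end{equation}
Indeed, by \eqref{Eq:ell} and \eqref{Eq:asy}, both $b'(t)=\ell(\sigma)$ and the derivative of $t\,\ell(t/(e\alpha))$ equal $\ell(t/\alpha)+o(1)$. For $n=1$ this uses $s\ell'(s)\to1/\alpha$ and $\sigma\sim t/\alpha$. For $n\ge2$ it uses $s\ell'(s)=O(1/\log s)$ and $\log(t/\sigma)=O(\log\log t)$.

Now let $G$ be any tail of type~I and let $\epsilon>0$. Near infinity its rate function lies between
$$
\ell_\pm(s):=\log\big((1-\beta)g^{-1}(\log^{(n-1)}s)\big)\pm\epsilon,
$$
and these are rate functions of smooth type~I. Apply Lemma~\ref{Lem:fineup} to $\ell_+$, Lemma~\ref{Lem:finelow} to $\ell_-$, and \eqref{Eq:second} to both. This gives $|Y_t/t-\ell(t/(e\alpha))|\le\epsilon+o(1)$, which proves the claim on $X(t)$. The claim on $W_t$ follows from \eqref{Eq:XW}, because $q$ is regularly varying.
\end{proof}

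\begin{remark}
By \eqref{Eq:I} with $s=\sigma$ and the definition of $\psi$, we have $(t+\tau_0-\kappa)\ell'(\sigma)=p$. For $G(x)=\exp(-x^\alpha)$ this reads $\sigma=(t+\tau_0-\kappa)/(\alpha p)$, where $\kappa\sim t/\log t$ and $p-1\sim\log\log t/\log t$. Since $v(t)=\sigma^{1/\alpha}$, we obtain \eqref{Eq:vex}.
\end{remark}

\section{The empirical fitness distribution}\label{Sec:efd}

In this section $G$ is of smooth type~I. Statements about the process hold almost surely on survival for large $t$, unless they are said to hold in probability. In that case they refer to the law conditioned on survival. We abbreviate
$$
\lambda:=\log t,\qquad\eta_k:=Y_k-b(k),\qquad\vartheta:=e^{b'(t)-1},
$$
$$
\zeta=\zeta(t):=\ell'(\sigma)\sqrt\sigma,\qquad w:=\frac{\sqrt\sigma}{b'(\kappa)},\qquad u_k:=\frac{k-\kappa}w .
$$
By \eqref{Eq:asy},
\begin{equation}\label{Eq:scales}
\zeta(t)^2\sim b''(t)\sim\frac1{\alpha tP(t)},\qquad w=t^{1/2+o(1)},\qquad w^2b''(\kappa)\sim\frac1{R(t)}.
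\end{equation}
By Lemmas~\ref{Lem:basic}, \ref{Lem:fineup} and~\ref{Lem:finelow},
\begin{equation}\label{Eq:apriori}
|\eta_k|+|\Gamma_k|\le\lambda^4\qquad\text{for }1\le k\le2t.
\end{equation}
The functions $\log\ell$ and $\log(\ell\circ\phi)$ have derivative $O(1/s)$, so
\begin{equation}\label{Eq:ratio}
\ell(s)\tau'(s')=p+O(t^{-1/3})\qquad\text{for }s,s'=\sigma+O(\lambda^4\sqrt\sigma).
\end{equation}

\subsection{The families that carry the wave}

\noindent{\bf Definition.}
The \emph{core} $\cC_t$ is the set of families $i$ with $|u_{k_i}|\le\lambda^4$ and $|z_i|\le\lambda^7$. Let
$$
V_t(t'):=\sum_{i\in\cC_t}Z_i\theta_i^{\,t'-k_i},\qquad
\pi_t:=\frac1{V_t(t)}\sum_{i\in\cC_t}Z_i\theta_i^{\,t-k_i}\delta_{u_{k_i}}.
$$

\begin{lemma}\label{Lem:expand}
Uniformly in $i\in\cC_t$, with $u=u_{k_i}$,
\begin{align}
\log\theta_i&=b'(t)+\zeta u+O(\lambda^8/t),\label{Eq:theta}\\
(t-k_i)\log\theta_i&=b(t)-\tau_0b'(t)-\tfrac12u^2+p(\eta_{k_i}+z_i)+o(1+u^2).\label{Eq:weight}
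\end{align}
In particular $\theta_i\sim e^{b'(t)}$, and so $\theta_i\ge\vartheta$.
\end{lemma}

\begin{proof}
Expanding $b$ at $\kappa$ and using \eqref{Eq:scales} and \eqref{Eq:apriori}, we get
$$
s_i=b(k_i)+\eta_{k_i}+z_i=\sigma+u\sqrt\sigma+O(\lambda^8).
$$
Expanding $\ell$ at $\sigma$ gives \eqref{Eq:theta}. Now put $s=s_i$ and $k=k_i$ in \eqref{Eq:I}. Lemma~\ref{Lem:I} gives $I_t(s_i)=u^2/2+o(1+u^2)$. Since $k_i=\tau(b(k_i))$, the mean value theorem and \eqref{Eq:ratio} give $(\tau(s_i)-k_i)\ell(s_i)=p(\eta_{k_i}+z_i)+o(1)$.
\end{proof}

\begin{lemma}[\textbf{Localisation}]\label{Lem:loc}
Uniformly in integers $t'$ with $|t'-t|\le\lambda^4/(4\zeta)$,
$$
\varrho X(t')\sim e^{Y_{t'}}/\bar\beta\sim V_t(t'),\qquad
\sum_{i\in\cC_t}\big|N_i(t')-Z_i\theta_i^{\,t'-k_i}\big|=o(V_t(t')).
$$
\end{lemma}

\begin{proof}
The first relation is part of Lemma~\ref{Lem:basic}. Put $J:=\lceil\lambda^5\rceil$ and
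$$
f(t'):=e^{Y_{t'}}/\bar\beta=\sum_{i:\,k_i<t'}\theta_iN_i(t'-1).
$$
By \eqref{Eq:apriori}, $\bar\beta f(t')\ge e^{b(t')-\lambda^4}$. The initial families grow at most exponentially and contribute $o(f(t'))$. By \eqref{Eq:M} and $\ell(J^2)=o(\ell(t))$,
\begin{equation}\label{Eq:small}
M_J^{1/J}=o(\vartheta),\qquad\text{and hence}\qquad\sum_{j=1}^J(1+M_j)\vartheta^{-j}\to0.
\end{equation}
In Steps 1--3 we allow the larger range $|t'-t|\le\lambda^4/(3\zeta)$, which contains fewer than $t$ integers. Within distance $2J$ of this range, $b'=b'(t)+o(1)$ by \eqref{Eq:scales}.
\medskip

\emph{Step 1: Families outside the core with $1\le k_i\le t'-J$.}
By \eqref{Eq:apriori}, the birth time $k$ and level $s$ of such a family satisfy
\begin{equation}\label{Eq:tame}
Y_k\le b(k)+\lambda^4,\qquad s\le b(k)+\lambda^4.
\end{equation}
They also satisfy one of the following two conditions:
\begin{itemize}
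\item[(1)] $|s-\sigma(t')|>\frac12\lambda^4\sqrt\sigma$;
\item[(2)] $|s-\sigma(t')|\le\frac12\lambda^4\sqrt\sigma$ and $b(k)\ge s+\frac12\lambda^7$.
\end{itemize}
Indeed, $|\sigma(t')-\sigma|\le(\frac13+o(1))\lambda^4\sqrt\sigma$ by \eqref{Eq:asy}. If both conditions fail, then $|b(k)-s|\le\frac12\lambda^7$ and $|b(k)-\sigma|\le(\frac56+o(1))\lambda^4\sqrt\sigma$. This gives $|z_i|\le\lambda^7$ and $|u_k|\le\lambda^4$, so the family is in the core.

Let $D(k,s):=b(k)-s+(t'-k)\ell(s)$. The expected contribution to $f(t')$ of the families with $1\le k\le t'-J$ that satisfy \eqref{Eq:tame} and (1) or (2) is at most $e^{\lambda^4}\sum_k\int e^{D(k,s)}ds$, taken over the admissible pairs $(k,s)$. For given $s$, the admissible $k$ lie in $[k_s,t'-J]$, where $k_s=\tau(\max\{a,s-\lambda^4\})$ in case (1) and $k_s=\tau(s+\frac12\lambda^7)$ in case (2). By convexity, $e^{D(k,s)}\le e^{D(t'-J,s)}+e^{D(k_s,s)}$. At the right endpoint, \eqref{Eq:small} gives
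$$
\int_0^\infty e^{D(t'-J,s)}ds=e^{b(t'-J)}M_J\le e^{b(t')-\lambda^5}.
$$
At the left endpoint we claim that $D(k_s,s)\le b(t')-\lambda^5$. If $s\le a+\lambda^4$, then $k_s=0$ and $D(0,s)\le a+t'\ell(a+\lambda^4)=o(b(t'))$. Otherwise \eqref{Eq:I} gives
$$
D(k_s,s)\le b(t')-I_{t'}(s)+\big[b(k_s)-s+(\tau(s)-k_s)\ell(s)\big].
$$
In case (1) the bracket is at most $\lambda^4\ell(s)=O(\lambda^5)$, while Lemma~\ref{Lem:I} gives
$$
I_{t'}(s)\ge\frac{I_{t'}(s)}{\ell(s)}\ge(1+o(1))\frac{\lambda^8}{8\ell(t)}\ge\lambda^6.
$$
In case (2) the bracket equals $\frac12\lambda^7(1-p+O(t^{-1/3}))$ by \eqref{Eq:ratio}, and this is at most $-\lambda^5$ by \eqref{Eq:p}. The claim follows.

Admissible pairs have $k\le2t$ and $s\le b(2t)+\lambda^4$. So the expected contribution is at most $t^3e^{b(t')+\lambda^4-\lambda^5}$. By Markov's inequality and the Borel--Cantelli lemma, the contribution is eventually at most $e^{b(t')-\lambda^5/2}=o(f(t'))$, for all $t'$ in the range.
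\medskip

\emph{Step 2: The core.}
The expected number of points $z\in\Pi_k$ with $|u_k|\le\lambda^4$ and $|z|\le\lambda^7$ is at most $te^{\lambda^7}$. By \eqref{Eq:GW}, $\E|N(j)-Z\theta^j|\le\theta^{j/2}$ if $\theta\ge2$. For $t''\in\{t'-1,t'\}$ consider
$$
\sum_{i\in\cC_t}\theta_i\big|N_i(t'')-Z_i\theta_i^{\,t''-k_i}\big|\,\mathbf 1\{2\le\theta_i\le e^{b'(t)+1}\}.
$$
Since $tb'(t)\sim b(t)$, its expectation is at most $e^{(1/2+o(1))b(t)}$. So it is eventually at most $e^{2b(t)/3}=o(f(t'))$, for all $t'$ in the range. By Lemma~\ref{Lem:expand} the indicators are eventually all one. Hence the core contributes $V_t(t')+o(f(t'))$ to $f(t')$, and the last sum in the lemma is $o(f(t'))$.
\medskip

\emph{Step 3: Families with $k_i\ge t'-J$.}
Let $U_{k,j}$ be the sum of $\theta_iN_i(k+j-1)$ over all mutants of generation $k$. In the FMM we include the discarded mutants, run with their seeds, which only increases the sum. Given $\cF_{k-1}$, this is a Poisson sum with mean $e^{Y_k}M_j$ and variance $e^{Y_k}\sum_{l=j+1}^{2j}M_l\le e^{Y_k}j(1+M_{2j})$. By Chebyshev's inequality and \eqref{Eq:M}, uniformly in $j\le\log^6k$,
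$$
\P\big(Y_k\ge k,\ U_{k,j}>(1+M_j)e^{Y_k}\big)\le e^{-k}j(1+M_{2j})=e^{-k+o(k)}.
$$
These bounds are summable over $k$ and $j$. So the families in question eventually contribute at most $\bar\beta\sum_{j=1}^J(1+M_j)f(t'-j)$.
\medskip

\emph{Step 4: Conclusion.}
We have shown that $V_t(t')\le(1+o(1))f(t')$ and
\begin{equation}\label{Eq:renew}
f(t')\le(1+o(1))\Big(V_t(t')+\bar\beta\sum_{j=1}^J(1+M_j)f(t'-j)\Big).
\end{equation}
Now let $|t'-t|\le\lambda^4/(4\zeta)$ and $f^*:=\max_{0\le j\le2J}\vartheta^jf(t'-j)$. By \eqref{Eq:apriori}, $\vartheta^jf(t'-j)\le e^{2\lambda^4-j/2}f(t')$, so the maximum is attained at some $j_0\le J$. Apply \eqref{Eq:renew} at $t'-j_0$ and multiply by $\vartheta^{j_0}$. Using $\vartheta^{j_0}V_t(t'-j_0)\le V_t(t')$ and \eqref{Eq:small}, we get $f^*\le(1+o(1))V_t(t')+o(f^*)$. Therefore $f(t')\le f^*\le(1+o(1))V_t(t')$.
\end{proof}

\begin{lemma}\label{Lem:transfer}
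Only $o(X(t))$ individuals of generation $t$ lie outside the core and have fitness above $v(t)/2$. There are $\epsilon_t\to0$ such that, for $|y|\le\lambda$ and $y_\pm:=y\pm\epsilon_t(1+|y|)$,
$$
\pi_t((-\infty,y_-])-\epsilon_t\le\Psi^*_t(y)\le\pi_t((-\infty,y_+])+\epsilon_t.
$$
\end{lemma}

\begin{proof}
Use Lemma~\ref{Lem:loc} at $t$ and $t+1$, together with $\theta_i\sim e^{b'(t)}$ on the core. By \eqref{Eq:Y} this gives $\sum_{i\notin\cC_t}\theta_iN_i(t)=o(V_t(t+1))=o(v(t)X(t))$, which implies the first claim. The core holds a proportion $\varrho+o(1)$ of generation $t$, and the distribution of $u_{k_i}$ among its members is within $o(1)$ of $\pi_t$ in total variation. By \eqref{Eq:theta} and \eqref{Eq:scales}, a core family with $u_{k_i}=u$ has fitness $v(t)+\s(t)(u+o(1+|u|))$. This gives the second claim.
\end{proof}

\subsection{Feedback of the fluctuations}

By \eqref{Eq:weight}, it remains to understand how $\eta_k$ varies across the core, and how the independent variables $z_i$ add up. We measure the displacement and spread of the wave by $H_t$, and collect the new randomness in a measure $\nu_t$:
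$$
H_t:=\log\int e^{u^2/8}\,\pi_t(du)\ge0,\qquad\nu_t:=\sum_{i\in\cC_t}Z_ie^{pz_i}\delta_{u_{k_i}}.
$$
We set $H_t=\infty$ if $V_t(t)=0$, which by Lemma~\ref{Lem:loc} does not happen for large $t$. Let $t_-:=\lfloor\kappa(t)\rfloor$, and note that $\log t_-\sim\lambda$.

\begin{lemma}[\textbf{Contraction}]\label{Lem:feed}
There are random $C_t>0$ such that, uniformly in $i\in\cC_t$ and with $u=u_{k_i}$,
\begin{equation}\label{Eq:Delta}
\theta_i^{\,t-k_i}=C_t\exp\big(pz_i-\tfrac12u^2+\Delta_i\big),\qquad|\Delta_i|\le2\lambda^{-1/2}H_{t_-}+o(1+u^2).
\end{equation}
Consequently
\begin{equation}\label{Eq:H}
H_t\le4\lambda^{-1/2}H_{t_-}+1+\log\frac{\int e^{-u^2/4}\,\nu_t(du)}{\nu_t([-1,1])}.
\end{equation}
\end{lemma}

\begin{proof}
Let $|u_k|\le\lambda^4$ and $x:=(k-t_-)\zeta(t_-)$. By \eqref{Eq:scales} and \eqref{Eq:R}, $x^2=O((1+u_k^2)/\lambda)$. In particular $x=o(\lambda^4)$, so Lemma~\ref{Lem:loc} applies with $(t_-,k)$ in place of $(t,t')$. Together with \eqref{Eq:theta} at time $t_-$ it gives
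$$
Y_k-Y_{t_-}=\log\frac{V_{t_-}(k)}{V_{t_-}(t_-)}+o(1)=(k-t_-)b'(t_-)+\log\int e^{xu}\,\pi_{t_-}(du)+o(1).
$$
On the other hand, $b(k)-b(t_-)=(k-t_-)b'(t_-)+O(x^2)$. For $0<\epsilon\le1$ we have $|xu|\le\epsilon u^2/8+2x^2/\epsilon$, so Jensen's inequality yields
$$
\Big|\log\int e^{xu}\,\pi_{t_-}(du)\Big|\le\epsilon H_{t_-}+\frac{2x^2}\epsilon .
$$
With $\epsilon=\lambda^{-1/2}$ we obtain $|\eta_k-\eta_{t_-}|\le\lambda^{-1/2}H_{t_-}+o(1+u_k^2)$. Inserting this into \eqref{Eq:weight} and using $p\le2$ proves \eqref{Eq:Delta}.

By \eqref{Eq:Delta}, $e^{H_t}$ is the ratio of $\sum_iZ_ie^{pz_i-3u^2/8+\Delta_i}$ to $\sum_iZ_ie^{pz_i-u^2/2+\Delta_i}$. Bounding $\Delta_i$ in both sums and keeping only $|u|\le1$ in the second gives \eqref{Eq:H}.
\end{proof}

\begin{lemma}\label{Lem:asnu}
We have $\nu_t(\R)\le t^{1+o(1)}$, $\nu_t([-1,1])\ge t^{1/2-o(1)}$ and $H_t=O(\lambda)$.
\end{lemma}

\begin{proof}
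The sum of $Z_ie^{z_i}$ over the families with $1\le k_i\le2^j$ and $|z_i|\le j^7$ has expectation at most $2^{j+1}j^7$. So it is at most $2^jj^9$ for all large $j$. For $2^{j-1}\le t\le2^j$ these families include the core. On the core $z_i\le2\lambda$ by Lemma~\ref{Lem:basic}, so $e^{pz_i}\le t^{2(p-1)}e^{z_i}$. As $p\to1$, the first bound follows.

Fix $0<\epsilon<\frac12$. Say that generation $k$ succeeds if $\Gamma_k\ge(\frac12-\epsilon)\lambda$ and $\Gamma_k$ does not found a non-robust family with $\theta\ge9$. Given $\cF_{k-1}$, this has probability at least $\frac14t^{-1/2+\epsilon}$. The probability that no $k$ with $|u_k|\le1$ succeeds is thus at most $\exp(-t^{\epsilon+o(1)})$, which is summable. On survival and for large $t$, a success gives a core family with $Z_ie^{pz_i}\ge\frac12t^{1/2-\epsilon}$. This proves the second bound.

Now \eqref{Eq:H} gives $H_t\le\frac12H_{t_-}+\lambda$ for large $t$, and $H_t=O(\lambda)$ follows by induction.
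\end{proof}

\subsection{Proof of Theorem~\ref{Th:wave}}

\begin{lemma}\label{Lem:lln}
There are constants $m_t>0$ such that $\nu_t(I)/m_t\to|I|$ in probability for every bounded interval $I$, and $m_t^{-1}\int e^{-u^2/4}\,\nu_t(du)$ is bounded in probability.
\end{lemma}

\begin{proof}
Let $\nu^0_t:=\sum e^{pz}\delta_{u_k}$, where the sum runs over $|u_k|\le\lambda^4$ and over those $z\in[-\lambda^7,\lambda^7]$ with $z\in\Pi_k$ in the MMM, or $z=\Gamma_k$ in the FMM. On survival and for large $t$, these points are the founders of the core. Different generations contribute independently to $\nu^0_t$. Within a generation the points have intensity $\xi(z)=e^{-z}$ in the MMM and $\xi(z)=e^{-z}\exp(-e^{-z})$ in the FMM. Put
$$
m_t:=w\int_{-\lambda^7}^{\log w}e^{pz}\xi(z)\,dz.
$$
For fixed $K$, restricting the integral to $[\log w-K,\log w]$ and using $p\to1$ shows that $m_t\ge(K-o(1))w^p$. Hence $w^p=o(m_t)$.

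Remove from $\nu^0_t(I)$ the points with $z>\log w+K$. This changes the sum with probability $O(e^{-K})$. The remaining sum has mean $(|I|+o(1))m_t+O_K(w^p)$ and variance at most
$$
O(w)\int_{-\infty}^{\log w+K}e^{(2p-1)z}dz=O_K(w^{2p})=o(m_t^2).
$$
Letting $t\to\infty$ and then $K\to\infty$, we get $\nu^0_t(I)/m_t\to|I|$ in probability.

Next remove from $\int e^{-u^2/4}\nu^0_t(du)$ the points with $z>\log w+K+|u_k|$. This changes the sum with probability at most $\sum_kw^{-1}e^{-K-|u_k|}=O(e^{-K})$. The remaining sum has mean at most
$$
\sum_ke^{-u_k^2/4}\,w^{-1}\big(m_t+w^pe^{K+|u_k|}\big)=O_K(m_t).
$$
So both claims hold for $\nu^0_t$, and they persist under conditioning on survival.

Finally, \eqref{Eq:GW} shows that $|Z_i-1|\mathbf 1\{\theta_i\ge\vartheta\}$ has conditional expectation at most $(\vartheta-1)^{-1/2}$ given $\cG_0$. This bound tends to zero, $\nu^0_t$ is $\cG_0$-measurable, and $\theta_i\ge\vartheta$ on the core. Therefore $m_t^{-1}\int e^{-u^2/4}\,|\nu_t-\nu^0_t|(du)\to0$ in probability.
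\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:wave}]
By Lemma~\ref{Lem:lln}, the last term in \eqref{Eq:H} is bounded in probability. We know from Lemma~\ref{Lem:asnu} that $H_t=O(\lambda)$. One application of \eqref{Eq:H} shows that $\lambda^{-1/2}H_t$ is bounded in probability, and a second shows that $H_t$ is. Hence in \eqref{Eq:Delta} we have $\max_i|\Delta_i|/(1+u_{k_i}^2)\to0$ in probability.

Let $h$ be bounded and continuous. We claim that
$$
\frac{V_t(t)}{C_tm_t}\int h\,d\pi_t=\frac1{m_t}\sum_{i\in\cC_t}h(u_{k_i})\,Z_i\,e^{pz_i-u_{k_i}^2/2+\Delta_i}\longrightarrow\int h(u)e^{-u^2/2}du
$$
in probability. For the terms with $|u_{k_i}|\le A$, Lemma~\ref{Lem:lln} and approximation by step functions give convergence to the integral over $[-A,A]$. With probability tending to one, the other terms contribute at most $2\|h\|_\infty e^{-A^2/8}m_t^{-1}\int e^{-u^2/4}\nu_t(du)$ in absolute value. Letting $A\to\infty$ proves the claim. Dividing by the case $h=1$, we see that $\pi_t$ converges weakly, in probability, to the standard normal law. Lemma~\ref{Lem:transfer} completes the proof.
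\end{proof}

\subsection{Proof of Theorem~\ref{Th:as}}

We look for times at which a few exceptionally fit mutants appear at prescribed places in the core, while the feedback is small.

\begin{lemma}\label{Lem:plant}
Let $d\ge1$, $0<\delta<1/(2d)$ and $\omega_1,\ldots,\omega_d>0$. Let $x_1,\ldots,x_d$ be distinct constants, or let $d=1$ and $x_1=y\sqrt\lambda$ for a constant $y$. Almost surely on survival there is a sequence $t\to\infty$ along which
\begin{itemize}
\item[\rm(i)] $H_{t_-}\le\lambda^{1/4}$;
\item[\rm(ii)] for each $j\le d$ there is $i\in\cC_t$ with $u_{k_i}=x_j+o(1)$ and $Z_ie^{pz_i}\sim\omega_jt^{1/2+\delta}$;
\item[\rm(iii)] the other core families contribute at most $t^{1/2+o(1)}$ to $\nu_t(\R)$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $\{k:|u_k|\le\lambda^4\}$ the window of $t$. A point $z\in\Pi_k$ with $k$ in the window is \emph{high} if $z>\log(w\lambda^4)$, and \emph{low} otherwise. The expected number of high points tends to $2$. Let $A_t$ be the event that there are exactly $d$ high points, one in each of the boxes
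$$
\Big\{(k,z):\ 0\le u_k-x_j\le\frac1\lambda,\quad0\le pz-\log(\omega_jt^{1/2+\delta})\le\frac1\lambda\Big\}.
$$
For large $t$ these boxes lie in the high region and involve disjoint sets of generations. So on $A_t$ each high point is the maximum of its $\Pi_k$. Since $p\to1$ and $w=t^{1/2+o(1)}$, each box has intensity $t^{-\delta+o(1)}$. Hence $\P(A_t)=t^{-d\delta+o(1)}$.

Fix $0<\epsilon<\frac12-d\delta$. For a large integer $T$, consider the grid of times in $[T,2T]$ that starts at $T$ and has spacing $\lceil T^{1/2+\epsilon}\rceil$. By \eqref{Eq:asy}, their windows are disjoint and lie beyond $k^*:=\lfloor\kappa(T)/2\rfloor$. So the events $A_t$ on the grid are independent of each other and of $\cF_{k^*}$.

Call a grid time \emph{calm} if it satisfies (i). This property is $\cF_{k^*}$-measurable, because the families in $\cC_{t_-}$ are born at times $(1+o(1))\kappa(t_-)=o(k^*)$. We saw in the proof of Theorem~\ref{Th:wave} that $H_t$ is bounded in probability. By Markov's inequality, the probability that the process survives and fewer than half of the grid times are calm tends to zero. Given $\cF_{k^*}$, if at least half are calm, then the probability that $A_t$ fails at every calm time is at most $\exp(-T^{1/2-\epsilon-d\delta+o(1)})$. Hence, conditionally on survival and with probability tending to one, there is a first calm grid time $t^*$ at which $A_t$ occurs.

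The event $\{t^*=t\}$ is determined by $\cF_{k^*}$ and the high points. It is therefore independent of the low points in the window of $t$, and of the seeds of generations after $k^*$. Conditionally on it, the expected contribution of the low points to $\nu_t(\R)$ is at most
$$
3w\lambda^4\int_{-\lambda^7}^{\log(w\lambda^4)}e^{(p-1)z}dz\le6w\lambda^{11}t^{p-1}.
$$
So this contribution is at most $w\lambda^{12}t^{p-1}=t^{1/2+o(1)}$ with conditional probability tending to one. By \eqref{Eq:GW}, the conditional probability that some high point founds a family with $\theta_i\ge\vartheta$ and $|Z_i-1|>\vartheta^{-1/4}$ tends to zero. On survival and for large $t$, the $d$ high points do found core families with $\theta_i\ge\vartheta$.

Thus, conditionally on survival, $[T,2T]$ contains a time satisfying (i)--(iii), with deterministic error bounds, with probability tending to one. Events whose probabilities tend to one occur infinitely often almost surely.
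\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:as}]
Along any sequence given by Lemma~\ref{Lem:plant}, property (i) turns the bound in \eqref{Eq:Delta} into $\Delta_i=o(1+u_{k_i}^2)$.

For (a), take $d=1$ and $x_1=0$. By (ii) and (iii), one family has $Z_i\theta_i^{\,t-k_i}\sim V_t(t)$. By Lemma~\ref{Lem:loc} its size is $(\varrho+o(1))X(t)$. Its fitness is $(1+o(1))v(t)$, and by Lemma~\ref{Lem:transfer} all but $o(X(t))$ of the other individuals have fitness at most $v(t)/2$.

For (b), let $\sum_{j\le d}r_j\delta_{x_j}$ be a probability measure with distinct rational atoms and positive rational weights. Take $\omega_j=r_je^{x_j^2/2}$. Then $\pi_t$ converges weakly to this measure along the sequence. These measures form a countable dense set, and the set of weak limit points of $(\pi_t)$ is closed. So every probability measure on $\R$ is a limit point, and Lemma~\ref{Lem:transfer} gives (b).

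For (c), let first $y>1$. By \eqref{Eq:Delta} and Lemma~\ref{Lem:asnu},
$$
\pi_t\big(\{|u|>y\sqrt\lambda\}\big)\le t^{-y^2/2+o(1)}\frac{\nu_t(\R)}{\nu_t([-1,1])}\le t^{(1-y^2)/2+o(1)}\to0.
$$
Next let $y\in(-1,1)$ be rational. Apply Lemma~\ref{Lem:plant} with $d=1$, $x_1=y\sqrt\lambda$ and $y^2/2<\delta<\frac12$. The distinguished family contributes $C_t\,t^{1/2+\delta-y^2/2+o(1)}$ to $V_t(t)$, and the others at most $C_t\,t^{1/2+o(1)}$. So along the sequence $\pi_t$ gives mass $1-o(1)$ to a point $y\sqrt\lambda+o(1)$. Both assertions of (c) now follow from Lemma~\ref{Lem:transfer}.
\end{proof}

\begin{remark}\label{Rem:smooth}
Without smoothness even convergence in probability can fail. Consider the FMM with $\mu$ on the positive integers and $G(j)=e^{-r_j}$ for $j\ge1$, where $r_j=\exp(e^j)$. This tail is of type I with $n=3$ and $g(x)=x$, and $q=j+1$ on $(r_j,r_{j+1}]$. Let $j$ be large and $t_j:=\lceil r_j^2\rceil$. By Theorem~\ref{Th:growth}, all levels up to time $t_j$ are at most $t_j^{1+o(1)}<r_{j+1}$, so no fitness exceeds $j+1$. By the proof of Lemma~\ref{Lem:low}, a robust family of fitness $j+1$ is born before time $2r_j$. At time $t_j$ it has at least $\frac12((1-\beta)(j+1))^{t_j-2r_j}$ members. The families of smaller fitness have expected total size at most $(t_j+X(0))((1-\beta)j)^{t_j}$, which is of smaller order. So $\Psi(\cdot,t_j)$ has a jump that tends to one in probability, and no rescaling has a Gaussian limit.
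\end{remark}

\section{Concluding remarks}\label{Sec:end}

For smooth tails of type~I, the Gaussian wave predicted in~\cite{PKM} describes the population at a typical large time, with the predicted relative width. The exceptional times come from the Gumbel fluctuations of the fittest mutants. These fluctuations are absent from the simplified models of~\cite{PKM}, and from the deterministic recursion solved numerically there, which explains why the exceptional times were not seen.
\medskip

Some questions remain open. There is a gap between the error $O(\log^3t)$ in Theorem~\ref{Th:fine} and the obstruction in Remark~\ref{Rem:opt}. We have not characterised the non-smooth tails of type~I for which Theorem~\ref{Th:wave} holds. Finally, our results on type~II concern growth only. When $\gamma>0$, the heuristic of Section~\ref{Sec:heur} gives an exponent $p$ that stays away from one. This suggests that a few families carry most of the wave even at typical times, but we have not proved it.

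\end{document}
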